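\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Cous}{\operatorname{Cous}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
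\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sodd}{\mathit{so}^{\mathrm{odd}}}
\newcommand{\sominus}{\mathit{so}^{-}}
\newcommand{\oeven}{o^{\mathrm{even}}}
\newcommand{\symp}{\mathit{sp}}

\title[Kostant's theorem over the Grassmannian]{Kostant's theorem over the Grassmannian, and the factorization of classical group characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a representation-theoretic explanation of the factorizations of Schur polynomials found by Okada, Ciucu and Krattenthaler, and Ayyer and Behrend. Each factorization is the Euler characteristic of an explicit exact sequence, whose differential is that of Lie algebra homology. The underlying result is an extension of Kostant's homology theorem from the maximal isotropic subspaces of an orthogonal or symplectic space to whole Grassmannians. It also shows that the product of an even orthogonal and a symplectic character is the character of an orthogonal group representation if one half of a system of interlacing inequalities holds, of a symplectic group representation if the other half holds, and of an explicit general linear group representation if both hold.
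\end{abstract}
\maketitle

\section{Introduction}
Several counting formulae for plane partitions and alternating sign matrices split into two factors which count objects with more symmetry. Ciucu and Krattenthaler~\cite{CK} traced some of the plane partition cases to a factorization of rectangular Schur polynomials stated by Okada~\cite{Oka98}. Ayyer and Behrend~\cite{AB} extended the factorization to all self-complementary shapes, and so reached alternating sign matrices as well. A typical case is
\begin{multline}\label{typical}
s_{(\mu_1+\mu_1+1,\ldots,\mu_1+\mu_n+1,\mu_1-\mu_n,\ldots,\mu_1-\mu_1)}(x_1,\ldots,x_n,x_1^{-1},\ldots,x_n^{-1})\\
=\oeven_{(\mu_1+1,\ldots,\mu_n+1)}(x_1,\ldots,x_n)\;\symp_{(\mu_1,\ldots,\mu_n)}(x_1,\ldots,x_n).
\end{multline}
The three functions here are irreducible characters of three different groups. The proofs in~\cite{AB} manipulate determinants, and the problem of explaining such identities by representation theory is left open there.

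We solve this problem in Theorems~\ref{thm1}--\ref{thm3}. For~\eqref{typical}, the explanation is as follows. Let $V=\C^{2n}$, and let $M$ be the $\mathrm{O}(V)$-module whose character is the first factor on the right. The second factor is the Euler characteristic of a graded $\GL(V)$-module $L$. A symplectic form on $V$ makes $L$ into a Koszul-type resolution of the irreducible $\mathrm{Sp}(V)$-module, known as a Littlewood complex~\cite{SSW}. Now the action of $\mathfrak{so}(V)=\Lambda^2V$ on $M$ is also an alternating form on $V$, with values in $\operatorname{End}M$. Using this form instead gives a second differential on $M\otimes L$. Theorem~\ref{thm1} states that the new complex resolves the irreducible $\GL(V)$-module on the left of~\eqref{typical}. The two sides of the identity thus come from two differentials on one graded space.

Theorem~\ref{thm2} treats the same construction for two independent partitions. It gives criteria for exactness, accounts for every case of~\cite[Thms.~1--3]{AB}, and implies the positivity results mentioned in the abstract. Both theorems follow from Theorem~\ref{thm3}. For a subspace $R$ of an orthogonal or symplectic space, the infinitesimal isometries with image in $R$ form a Lie algebra. If $R$ is isotropic of half the dimension, then this is a nilradical, and its homology is given by Kostant's theorem~\cite{Kos}. For generic $R$ the homology is quite different. We prove that, in the derived category of the Grassmannian, Kostant's answer nevertheless holds globally, and that all of its terms are homogeneous for the general linear group. A factorization occurs when Bott's theorem removes all of these terms but one.

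The work on these identities that we know of concerns characters. Ayyer and Fischer~\cite{AF} gave combinatorial proofs and skew versions. Twists by roots of unity and versions for universal characters are studied by Ayyer and Kumari~\cite{AK22,AK26}, Albion~\cite{Alb} and Mar\'in~\cite{Mar}. The closest antecedent of our complexes is the work of Sam, Snowden and Weyman~\cite{SSW}. The use of a dual pair to lift a determinantal character formula to a resolution goes back to Akin~\cite{Aki} and Zelevinsky~\cite{Zel}. Our proof also uses a noncommutative form of Kempf's collapsing method~\cite{Kem76}, and his Grothendieck--Cousin complex~\cite{Kem78}. We do not treat the skew identities or the twists by roots of unity.

Section~\ref{prelim} defines the representations and complexes. The results are stated in Section~\ref{results} and proved in Section~\ref{proofs}. Section~\ref{applications} derives the identities of~\cite{AB}, and considers the shapes which arise from plane partitions and alternating sign matrices.

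\section{Classical group representations}\label{prelim}
We work over $\C$, and degrees in complexes are homological unless stated otherwise. Partitions are extended by zeros, $\ell(\lambda)$ is the number of nonzero parts of $\lambda$, and $\mu+1^n=(\mu_1+1,\ldots,\mu_n+1)$ for $\ell(\mu)\le n$. Schur functors and skew Schur functors are denoted by $\bS_\lambda$ and $\bS_{\lambda/\mu}$.

For $\ell(\gamma)+\ell(\delta)\le\dim V$, let $V_{[\gamma;\delta]}$ be the irreducible $\GL(V)$-module with highest weight
\[(\gamma_1,\gamma_2,\ldots,0,\ldots,0,\ldots,-\delta_2,-\delta_1).\]
Its character is a Schur polynomial times a power of the determinant. The \emph{Cartan product} is the $\GL(V)$-equivariant surjection $\bS_\gamma V\otimes\bS_\delta V^*\to V_{[\gamma;\delta]}$, which is unique up to a scalar. We use the same notation for vector bundles.

Let $U$ be a space of dimension $N\ge2$ with a nondegenerate bilinear form satisfying $(u,v)=\eta\,(v,u)$, where $\eta=\pm1$. Let $K$ be its isometry group and $\fk$ the Lie algebra of $K$. For $2\ell(\alpha)\le N$, the traceless tensors in $\bS_\alpha U$ form an irreducible $K$-module $M_\alpha$. Its character is $\sodd_\alpha$, $\oeven_\alpha$ or $\symp_\alpha$, according as $K$ is odd orthogonal, even orthogonal or symplectic. These are normalized as in~\cite{AB}. We write $x=(x_1,\ldots,x_n)$ and $\sominus_\beta(x)=(-1)^{|\beta|}\sodd_\beta(-x)$.

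For any subspace $R\subseteq U$, the elements of $\fk$ with image in $R$ form a Lie subalgebra $\fk_R$. It is spanned by the maps
\begin{equation}\label{xi}\xi_{v,v'}\colon u\mapsto(v',u)\,v-\eta\,(v,u)\,v',\qquad v,v'\in R,\end{equation}
so that $\fk_R\cong\Lambda^2R$ if $\eta=1$, and $\fk_R\cong\Sym^2R$ if $\eta=-1$. Hence a subbundle $\cR$ of the trivial bundle with fibre $U$ over a variety gives a bundle of Lie algebras $\fk_\cR$. The Chevalley--Eilenberg complexes of its fibres form a complex of vector bundles
\[\cC(\alpha)=\Lambda^\bullet\fk_\cR\otimes M_\alpha,\]
with differential
\begin{multline*}\xi_1\wedge\dots\wedge\xi_j\otimes z\mapsto\sum_p(-1)^p\,\xi_1\wedge\dots\widehat{\xi_p}\dots\wedge\xi_j\otimes\xi_pz\\[-2mm]
+\sum_{p<q}(-1)^{p+q}\,[\xi_p,\xi_q]\wedge\xi_1\wedge\dots\widehat{\xi_p}\dots\widehat{\xi_q}\dots\wedge\xi_j\otimes z.\end{multline*}
Put $\cQ=U/\cR$. The map $M_\alpha\subseteq\bS_\alpha U\to\bS_\alpha\cQ$ vanishes on $\fk_\cR M_\alpha$, and so defines an \emph{augmentation} $\cC(\alpha)\to\bS_\alpha\cQ$.

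Now let $V$ have a nondegenerate form, with isometry group $H$. We consider three settings, labelled by $\kappa=\eta-e$, where $e=N-\dim V$:
\[\begin{array}{c|c|c}
\kappa&\text{form on }V&U\\\hline
1&\text{symmetric}&V\\
0&\text{symmetric}&V\oplus\C\\
-1&\text{alternating}&V
\end{array}\]
For $\kappa=0$ the sum is orthogonal, and $H$ acts trivially on $\C$. Let $\alpha$ and $\beta$ be partitions with
\begin{equation}\label{range}2\ell(\alpha)\le N,\qquad 2(\ell(\beta)+e)\le N+1.\end{equation}
Let $X$ be the Grassmannian of subspaces of $V$ of dimension $t=\ell(\beta)$, with tautological bundle $\cS$. Take $\cR=\cS\oplus\C^e$, of rank $s=t+e$. Then $\cQ=V/\cS$ has rank $m=N-s$. Our main object is the complex of finite-dimensional $H$-modules
\[C(\alpha,\beta)=\Gamma\bigl(X,\cC(\alpha)\otimes\bS_\beta\cS^*\bigr).\]
Its terms are $M_\alpha\otimes L_j(\beta)$, where $L_j(\beta)=\Gamma(X,\Lambda^j\fk_\cR\otimes\bS_\beta\cS^*)$.

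We shall use Bott's theorem~\cite{Bot},~\cite[Ch.~4]{Wey} in the following form. Let $\cE$ be the tensor product of the bundles associated with $\cQ$ and $\cS^*$ by highest weights $\lambda\in\mathbb Z^m$ and $\nu\in\mathbb Z^t$, and put $\theta=(\lambda_1,\ldots,\lambda_m,-\nu_t,\ldots,-\nu_1)$. If two of the numbers $\theta_i-i$ coincide, then $\cE$ has no cohomology. Otherwise, let $\theta'_i-i$ be their decreasing rearrangement. Then the only cohomology of $\cE$ is the irreducible $\GL(V)$-module with highest weight $\theta'$, in cohomological degree $\#\{i<j:\theta_i-i<\theta_j-j\}$.

The terms of $C(\alpha,\beta)$ have the following properties.
\begin{itemize}
\item The bundle $\Lambda^j\fk_\cR\otimes\bS_\beta\cS^*$ has no higher cohomology, and
\begin{equation}\label{terms}\text{if}\quad\Lambda^j\fk_\cR=\bigoplus_\delta\bS_\delta\cS,\quad\text{then}\quad L_j(\beta)=\bigoplus_\delta\bS_{\beta/\delta}V^*.\end{equation}
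This is trivial for $t=0$. For $t>0$, every $\delta$ here has $\delta_1\le s-\eta$. So each summand $\bS_\nu\cS^*$ of $\bS_\delta\cS\otimes\bS_\beta\cS^*$ has $\nu_t\ge1-s+\eta\ge-m$, by~\eqref{range} and the fact that $N$ is even if $\eta=-1$. By Bott's theorem, the summands with $\nu_t<0$ have no cohomology. Each remaining summand contributes $\bS_\nu V^*$ in degree~$0$, and its multiplicity is the Littlewood--Richardson coefficient $c^\beta_{\delta\nu}$.
\item The augmentation induces a map
\[\pi\colon M_\alpha\otimes L_0(\beta)=M_\alpha\otimes\bS_\beta V^*\longrightarrow\Gamma(X,\bS_\alpha\cQ\otimes\bS_\beta\cS^*)=V_{[\alpha;\beta]}.\]
It is the composite of $M_\alpha\subseteq\bS_\alpha U\to\bS_\alpha V$ with the Cartan product.
\item Let $\chi_\beta=\sum_j(-1)^j\operatorname{ch}L_j(\beta)$. By~\eqref{terms}, its value at an element of $H$ with eigenvalues $z_i$ on $V$ is the coefficient of $s_\beta(y_1,\ldots,y_t)$ in
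\[\Theta\,\prod_{i<j}(1-y_iy_j)\,\prod_{i,j}(1-z_iy_j)^{-1},\]
where $\Theta$ is $1$, $\prod_j(1-y_j)$ or $\prod_j(1-y_j^2)$ for $\kappa=1$, $0$ or $-1$. Take the eigenvalues to be $x_1^{\pm1},\ldots,x_n^{\pm1}$, together with~$1$ if $\dim V$ is odd. Littlewood's Cauchy identities for the classical groups (see~\cite{KT}) then give the last column of the following table.
\begin{equation}\label{chartable}\begin{array}{c|c|c|c}
\dim V&\kappa&\operatorname{ch}M_\alpha&\chi_\beta\\\hline
2n&1&\oeven_\alpha(x)&\symp_\beta(x)\\
2n&0&\sodd_\alpha(x)&\sominus_\beta(x)\\
2n&-1&\symp_\alpha(x)&\oeven_\beta(x)\\
2n+1&1&\sodd_\alpha(x)&\sominus_\beta(x,1)\\
2n+1&0&\oeven_\alpha(x,1)&\symp_\beta(x)
\end{array}\end{equation}
\end{itemize}

\section{Main results}\label{results}
We state the results for representations in Subsection~\ref{primary}, and their consequences for characters in Subsection~\ref{charform}.

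\subsection{Statements for representations}\label{primary}
\begin{theorem}\label{thm1}
Let $\ell(\mu)\le n$ and $\dim V\ge2n$. Let $(\alpha,\beta)$ be $(\mu+1^n,\mu)$, $(\mu,\mu)$ or $(\mu,\mu+1^n)$, according as $\kappa$ is $1$, $0$ or $-1$. Then
\[\cdots\longrightarrow M_\alpha\otimes L_2(\beta)\longrightarrow M_\alpha\otimes L_1(\beta)\longrightarrow M_\alpha\otimes\bS_\beta V^*\xrightarrow{\ \pi\ }V_{[\alpha;\beta]}\longrightarrow0\]
is an exact sequence of $H$-modules.
\end{theorem}

For $\kappa=\pm1$ and $\dim V=2n$, taking the Euler characteristic gives~\eqref{typical}.

For general $\alpha$ and $\beta$, put
\[a_i=\alpha_i-i,\qquad b_i=\beta_i-i+\kappa,\qquad J=\{i\ge1:a_i\ne b_j\text{ for all }j\ge1\}.\]
The set $J$ is finite. Let $\mathcal J$ consist of all subsets of $J$ if $\kappa\ge0$, and of the subsets of even size if $\kappa=-1$. For $I\in\mathcal J$ with $|I|=k$, we move the numbers $a_i$ with $i\in I$ from the first sequence to the second. That is, we define partitions $\alpha^I$ and $\beta^I$ by
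\begin{align*}\{\alpha^I_c-c:c\ge1\}&=\{a_i+k:i\notin I\},\\
\{\beta^I_c-c+\kappa:c\ge1\}&=\{b_j-k:j\ge1\}\cup\{a_i-k:i\in I\}.\end{align*}
Let $f=0$ if $\kappa=1$, and $f=1$ otherwise, and set
\[V_I=V_{[\alpha^I;\beta^I]},\qquad d(I)=\sum_{i\in I}\bigl(\#\{j:b_j>a_i\}-i+f\bigr).\]
Finally, consider the following two conditions, each required for all $i\ge1$.
\[\begin{array}{c|c|c}
\kappa&\text{(A)}\quad a_i\ge b_{i+1-f}&\text{(B)}\quad b_i\ge a_{i+f}\\\hline
1&\alpha_i\ge\beta_{i+1}&\beta_i+1\ge\alpha_i\\
0&\alpha_i\ge\beta_i&\beta_i+1\ge\alpha_{i+1}\\
-1&\alpha_i+1\ge\beta_i&\beta_i\ge\alpha_{i+1}
\end{array}\]

\begin{theorem}\label{thm2}
Let $\alpha$ and $\beta$ satisfy~\eqref{range}, and write $C=C(\alpha,\beta)$. The following hold for $H$-modules.
\begin{enumerate}
\item[(i)] Each $H_j(C)$ is a subquotient of $\bigoplus_{d(I)=j}V_I$, and the Euler characteristic of $C$ is $\sum_{I\in\mathcal J}(-1)^{d(I)}V_I$.
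\item[(ii)] If \textup{(A)} holds, then $H_j(C)=0$ for all $j>0$.
\item[(iii)] The cokernel of $\pi$ is a subquotient of $\bigoplus_{d(I)=-1}V_I$. If \textup{(B)} holds, then $\pi$ is surjective.
\item[(iv)] If \textup{(A)} and \textup{(B)} hold, then $C$ is a resolution of $\bigoplus_{I\in\mathcal J}V_I$.
\end{enumerate}
\end{theorem}

The third theorem describes $\cC(\alpha)$ itself. Let $\cR$ have rank $s$, where $2s\le N+1$, and put
\[r=\lfloor(N+1-\eta)/2\rfloor,\qquad\text{so that}\qquad s\le r+\eta.\]
Let $I\subseteq\{1,\ldots,r\}$, with $|I|$ even if $\eta=-1$, and let $\bar I$ be its complement. Define weakly decreasing sequences
\[\gamma^I=\bigl(\alpha_i+\#\{j\in I:j>i\}\bigr)_{i\in\bar I},\qquad
\delta^I=\bigl(\alpha_i+\#\{j\in\bar I:j>i\}+s-r-\eta\bigr)_{i\in I}.\]
Call $I$ \emph{admissible} if $\delta^I$ has no negative entry, and in that case set
\[\cE_I=\cQ_{[\gamma^I;\delta^I]}\otimes(\det\cR)^{|I|},\qquad h(I)=\sum_{i\in I}\Bigl(s-i+\frac{1-\eta}2\Bigr).\]
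The bundle $\cE_I$ is defined because $r\le N-s$, with one exception. In the \emph{boundary case} $\eta=-1$, $s=N/2$ we have $r=N-s+1$, but then the entry of $\gamma^I$ or $\delta^I$ indexed by $r$ is zero.

\begin{theorem}\label{thm3}
Let a closed subgroup $H$ of $K$ act on a variety $X$, and let $\cR\subseteq U\otimes\cO_X$ be an $H$-stable subbundle of rank $s$. Suppose that $2s\le N+1$ and $2\ell(\alpha)\le N$. Then, in the derived category of $H$-equivariant quasi-coherent sheaves on $X$, the complex $\cC(\alpha)$ has a finite filtration with one factor for each admissible $I$, namely $\cE_I$ placed in degree $h(I)$. The factor $\cE_\varnothing=\bS_\alpha\cQ$ is the final quotient, and the map to it is the augmentation.
\end{theorem}

We add some comments on these theorems.
\begin{itemize}
\item If $N=2s$ and $R$ is isotropic, then the fibres of the $\cE_I$ at $R$ are the summands of $H_\bullet(\fk_R,M_\alpha)$ in Kostant's theorem, and the $h(I)$ are their degrees. For nondegenerate $R$, the algebra $\fk_R$ is the full isometry algebra of $R$, and the factors partly cancel. This is why the theorem is a statement about complexes.
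\item For $\kappa=1$, $\dim V=2$ and $\mu=(a-1)$, Theorem~\ref{thm1} says that a binary form of degree $2a-1$ is uniquely $u^ap+v^aq$, with $p$ and $q$ of degree $a-1$.
\item This might suggest that $\pi$ always restricts to an isomorphism on the tensor product of $M_\alpha$ with the irreducible symplectic submodule of $\bS_\beta V^*$. That is false for $\dim V=4$ and $\mu=(1,1)$, for every symplectic form. Here $\pi$ is multiplication of quadrics by linear forms modulo the Pl\"ucker relation. Write $\Lambda^2V=E_+\oplus E_-$ under $\mathrm{SO}(V)$. The symplectic module is a hyperplane, so it contains a plane $\Pi\subset E_+$, while $M_{(2,2)}$ contains the five-dimensional space of traceless quadrics in $E_+$. The resulting ten-dimensional tensor product is mapped into $\Pi\cdot\Sym^2E_+$, which has dimension nine.
\end{itemize}

\subsection{Statements for characters}\label{charform}
By Theorem~\ref{thm2}(i), for each row of~\eqref{chartable},
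\begin{equation}\label{euler}\operatorname{ch}M_\alpha\cdot\chi_\beta=\sum_{I\in\mathcal J}(-1)^{d(I)}\operatorname{ch}V_I.\end{equation}
We do not claim that this identity is beyond the reach of determinant methods. However, it generally has terms of both signs, and so it does not imply parts (i), (ii) or (iv) of the next result in any evident way.

\begin{corollary}\label{pos}
Let $\alpha$ and $\beta$ be partitions of length at most $n$.
\begin{enumerate}
\item[(i)] If $\alpha_i\ge\beta_{i+1}$ for all $i$, then $\oeven_\alpha(x)\,\symp_\beta(x)$ is a sum of even orthogonal characters.
\item[(ii)] If $\beta_i+1\ge\alpha_i$ for all $i$, then $\oeven_\alpha(x)\,\symp_\beta(x)$ is a sum of symplectic characters.
\item[(iii)] If both conditions hold, then $\oeven_\alpha(x)\,\symp_\beta(x)$ is a sum of $2^{|J|}$ Schur polynomials in $x_1^{\pm1},\ldots,x_n^{\pm1}$, where $J$ is defined with $\kappa=1$.
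\item[(iv)] If $\alpha_i\ge\beta_i$ for all $i$, then $\sodd_\alpha(x)\,\sominus_\beta(x)$ is a sum of even orthogonal characters.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\dim V=2n$. Under (A), the product $\operatorname{ch}M_\alpha\cdot\chi_\beta$ is the character of the $H$-module $H_0(C)$. The cases $\kappa=1$ and $\kappa=0$ give (i) and (iv). The case $\kappa=-1$, with $\alpha$ and $\beta$ exchanged, gives (ii). Part (iii) follows from Theorem~\ref{thm2}(iv).
\end{proof}

For example, let $n=2$ and $\alpha=\beta=(2,1)$. The four modules in (iii) have highest weights $(2,1,-1,-2)$, $(3,0,0,-1)$, $(1,-1,-1,-1)$ and $(0,0,0,0)$, and $16\cdot16=175+70+10+1$.

\section{Proofs}\label{proofs}
We deduce Theorem~\ref{thm1} from Theorem~\ref{thm2}, and Theorem~\ref{thm2} from Theorem~\ref{thm3}. Most of the work is in the last proof.

\begin{proof}[Proof of Theorem~\ref{thm1}]
In all three cases,~\eqref{range}, (A) and (B) hold. We have $J=\varnothing$ for $\kappa\ge0$, and $J=\{n+1\}$ for $\kappa=-1$, so that $\mathcal J=\{\varnothing\}$. By Theorem~\ref{thm2}(iv), the complex resolves a module of the same dimension as $V_{[\alpha;\beta]}$. By Theorem~\ref{thm2}(iii), $\pi$ maps this module onto $V_{[\alpha;\beta]}$.
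\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The terms of $\cC(\alpha)\otimes\bS_\beta\cS^*$ have no higher cohomology, so $C$ computes its hypercohomology. Theorem~\ref{thm3} therefore gives a filtration whose factors are the cohomologies of the bundles $\cE_I\otimes\bS_\beta\cS^*$, shifted by $h(I)$. We compute these.

Let $k=|I|$. The definitions of $\gamma=\gamma^I$ and $\delta=\delta^I$ are equivalent to
\begin{equation}\label{gd}\begin{aligned}
\gamma_c-c-k&=a_i&&\text{if $i$ is the $c$th element of $\bar I$},\\
\delta_c-c+k-s+\eta&=a_i&&\text{if $i$ is the $c$th element of $I$}.
\end{aligned}\end{equation}
Since $s-\eta=t-\kappa$, the set $I$ is admissible exactly when $a_i\ge\kappa-t$ for all $i\in I$. This says that none of these $a_i$ lies in $\{b_j:j>t\}$, which is the set of all integers less than $\kappa-t$. The latter set contains $a_i=-i$ for $i>r$, because $t-\kappa\le r$. Thus $J\subseteq\{1,\ldots,r\}$.

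Let $I$ be admissible, and suppose first that we are not in the boundary case. As $\det\cR=\det\cS$, the sequence in Bott's theorem for $\cE_I\otimes\bS_\beta\cS^*$ is
\[\theta=(\gamma_1,\ldots,\gamma_{r-k},0,\ldots,0,-\delta_k,\ldots,-\delta_1,k-\beta_t,\ldots,k-\beta_1).\]
The last $t+k$ of the numbers $\theta_i-i$ have the form $-(m+t+1)-y$. Read from the right, the values of $y$ are
\[\beta_j-k-j=b_j-\kappa-k\quad(1\le j\le t),\qquad\text{then}\qquad\delta_c-t-c=a_i-\kappa-k\quad(i\in I).\]
Each $y$ is at least $-(t+k)$. Hence these $t+k$ numbers are all less than $-(m-k)$, whereas the first $m-k$ numbers are strictly decreasing and at least $-(m-k)$. So a coincidence occurs exactly when $a_i=b_j$ for some $i\in I$ and $j\le t$, and the inversions correspond to such pairs with $a_i>b_j$.

It follows that the sets $I$ which contribute are exactly those in $\mathcal J$. For these, sorting the values of $y$ shows that the cohomology is $V_I$, and in particular that $V_I$ is well defined. Its total degree is
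\[h(I)-\sum_{i\in I}\bigl(t-\#\{j:b_j>a_i\}\bigr)=d(I),\]
since $s-t+(1-\eta)/2=f$.

In the boundary case, the zero entry indexed by $r$ must be omitted from $\theta$. If it belongs to $\gamma$, then nothing changes. If it is $\delta_k$, then its value of $y$ is $-(t+k)$. This is smaller than every other value of $y$, because $\beta_t\ge1$. Omitting it affects no coincidence or inversion, and removes only a final zero from $\beta^I$. So the conclusion is the same.

Part (i) now follows from the spectral sequence of the filtration. For $i\in J$, the number $\#\{j:b_j>a_i\}$ is at most $i-f$ under (A), and at least $i-f$ under (B). So (A) implies $d(I)\le0$ for all $I$, which gives (ii), while (B) implies $d(I)\ge0$ for all $I$. If both hold, then every factor has degree~$0$, and (iv) follows since $H$ is reductive. Finally, $\pi$ is induced by the map to the final quotient of the filtration. Its cokernel therefore embeds in the degree $-1$ homology of the part with factors $I\ne\varnothing$. This gives (iii).
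\end{proof}

To prepare for the last proof, we recall the oscillator representation. Let $T$ have basis $w_1,\ldots,w_r,w_1^*,\ldots,w_r^*$, and the bilinear form whose only nonzero values on this basis are $\langle w_i^*,w_i\rangle=1$ and $\langle w_i,w_i^*\rangle=-\eta$. Let $G$ be the identity component of its isometry group, with Lie algebra $\fg$. Put
\[F=(\Sym U)^{\otimes r}.\]
For $v\in U$, let $v\otimes w_i$ act on the $i$th factor by multiplication by $v$, and let $v\otimes w_i^*$ act on that factor by the derivation $u\mapsto(v,u)$. Then
\begin{equation}\label{weyl}[v\otimes\tau,v'\otimes\tau']=(v,v')\,\langle\tau,\tau'\rangle,\end{equation}
and these operators generate a Weyl algebra, on which $G$ acts by automorphisms. The algebra $\fg$ acts on $F$ by quadratic elements. This action commutes with $K$, and satisfies
\begin{equation}\label{cov}[x,v\otimes\tau]=v\otimes x\tau\qquad(x\in\fg).\end{equation}
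If $\epsilon_i$ denotes the weight of $w_i$, then an element of $F$ of multidegree $(d_1,\ldots,d_r)$ has weight $\sum_i(d_i+N/2)\epsilon_i$.

As positive roots we take $\epsilon_i-\epsilon_j$ and $-\epsilon_i-\epsilon_j$ for $i<j$, together with $-2\epsilon_i$ if $\eta=1$. Their root vectors span a subalgebra $\fn$. They act on $F$ by polarizations and contractions, and are locally nilpotent. The half-sum of the positive roots has coordinates $\rho_i=(1-\eta)/2-i$.

We use the following two cases of Howe duality~\cite{How,KV}.
\begin{itemize}
\item[(H1)] We have $F=\bigoplus_\lambda M_\lambda\otimes D_\lambda$, where $D_\lambda$ is the irreducible $\fg$-module with highest weight $\sum_i(\lambda_i+N/2)\epsilon_i$. The sum is over the partitions with $\ell(\lambda)\le r$ for which the traceless part $M_\lambda$ of $\bS_\lambda U$ is nonzero.
\item[(H2)] For a vector space $Q$, let $\mathfrak{gl}_{p+k}$ act on $(\Sym Q)^{\otimes p}\otimes(\Sym Q^*)^{\otimes k}$ through its oscillator representation, that is, by polarizations, contractions and multiplications by the identity element of $Q\otimes Q^*$. Then this space is $\bigoplus Q_{[\gamma;\delta]}\otimes E_{\gamma,\delta}$, summed over $\ell(\gamma)\le p$, $\ell(\delta)\le k$ with $\ell(\gamma)+\ell(\delta)\le\dim Q$. Here $E_{\gamma,\delta}$ is an irreducible highest weight module, generated by a vector of multidegree $(\gamma,\delta)$ which is killed by the contractions and the raising polarizations.
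\end{itemize}

Put $\omega=\sum_i(\alpha_i+N/2)\epsilon_i$. For a $\fg$-module $D$ which is a sum of weight spaces, let
\[\Phi(D)=(\Lambda^\bullet\fn^*\otimes D)_\omega\]
be the weight $\omega$ part of the standard complex for $\fn$-cohomology. We apply $\Phi$ to complexes of such modules, or of sheaves of them, by taking total complexes. It is a bounded complex of exact functors, and so preserves quasi-isomorphisms. For a weight $\nu$, write $\hat\nu_i=\nu_i-N/2-i$, so that $\hat\omega_i=\alpha_i-i$.

\begin{lemma}\label{weights}
Let $D$ be a weight module on which the centre of $\mathcal U(\fg)$ acts by scalars. Suppose that all weights of $D$ are at most $\nu$, that $\dim D_\nu=1$, and that $\hat\nu_i$ is an integer with $\hat\nu_i\ge-r$ for each $i$. If $\nu\ne\omega$, then $\Phi(D)$ is exact. If $\nu=\omega$, then $\Phi(D)$ is $D_\nu$ in degree~$0$.
\end{lemma}
\begin{proof}
The weights of $\Lambda^\bullet\fn^*\otimes D$ are at most $\nu$, and $\nu$ occurs only in $D_\nu$. This proves the last claim. Now suppose that $\Phi(D)$ is not exact, so that $\omega\le\nu$. The central character of $D$ is that of highest weight $\nu$. By the Casselman--Osborne theorem~\cite{CO}, a weight $\omega$ of $H^\bullet(\fn,D)$ has $\omega+\rho$ in the Weyl group orbit of $\nu+\rho$. So these two vectors differ by a signed permutation. Both have nonnegative coordinates, because $(\nu+\rho)_i=\hat\nu_i+(N+1-\eta)/2$. Hence $\nu+\rho$ is a rearrangement of the decreasing vector $\omega+\rho$. This gives $\nu\le\omega$, and so $\nu=\omega$.
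\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By (H1) and Lemma~\ref{weights}, the inclusion $M_\alpha\to\Phi(F)$ is a quasi-isomorphism of complexes of $K$-modules. Therefore
\begin{equation}\label{start}\cC(\alpha)\simeq\Phi(\Lambda^\bullet\fk_\cR\otimes F).\end{equation}
We shall replace $\Lambda^\bullet\fk_\cR\otimes F$ by a complex filtered by the Schubert cells of an isotropic Grassmannian of $T$, and then apply $\Phi$ to each cell. All constructions are natural in $\cR$, and so are $H$-equivariant.

Let $Y$ be the $G$-orbit of the maximal isotropic subspace $\langle w_1,\ldots,w_r\rangle$, and let $\cL$ be its tautological bundle. The torus-fixed points of $Y$ are the subspaces
\[T_I=\langle w_i\ (i\in\bar I),\ w_i^*\ (i\in I)\rangle,\]
with $|I|$ even if $\eta=-1$. Their orbits $Y_I$ under $\exp\fn$ are the Schubert cells. Write $c(I)$ for the codimension of $Y_I$.

\medskip\noindent\emph{Step 1. Two Koszul complexes.}
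Let $\cW$ be the sheaf of $\cO_X$-algebras generated by $\cR\otimes T$ subject to~\eqref{weyl}. It is filtered by degree, with associated graded algebra $\Sym(\cR\otimes T)$. By~\eqref{xi}, the action of $\fk_\cR$ on $F$ is through the elements
\begin{equation}\label{moment}\xi_{v,v'}=\sum_i\bigl((v\otimes w_i)(v'\otimes w_i^*)-\eta\,(v'\otimes w_i)(v\otimes w_i^*)\bigr)\end{equation}
of $\cW$. These commute with $\fg$, and so are $G$-invariant. Define right $\cW$-modules
\[\cN=\cW/\fk_\cR\cW\quad\text{on }X,\qquad\cN_Y=(\cW\otimes\cO_Y)/(\cR\otimes\cL)\cW\quad\text{on }X\times Y.\]
We claim the following.
\begin{enumerate}
\item[(a)] The Chevalley--Eilenberg complex $\Lambda^\bullet\fk_\cR\otimes\cW$ resolves $\cN$.
\item[(b)] The Koszul complex $\Lambda^\bullet(\cR\otimes\cL)\otimes\cW$ resolves $\cN_Y$.
\item[(c)] There is a natural isomorphism $\cN\to H^0(Y,\cN_Y)$, and $H^j(Y,\cN_Y)=0$ for $j>0$.
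\end{enumerate}
Here the differentials use left multiplication, and cohomology over $Y$ means direct image to $X$. The complex in (b) is defined because the elements of $\cR\otimes\cL$ commute. For the map in (c), note that~\eqref{moment} lies in $(\cR\otimes T_\varnothing)\cW$. By $G$-invariance it lies in $(\cR\otimes\cL)\cW$ at every point of $Y$.

The filtrations are exhaustive and bounded below, so it suffices to prove the three claims for the associated graded objects. Then (b) concerns the Koszul complex of independent linear forms, which resolves $\Sym(\cR\otimes T/\cL)$.

For (a), give $\fk_\cR$ degree~$2$, so that the bracket terms of the differential disappear. Locally on $X$, what remains is the Koszul complex of the $s(s-\eta)/2$ pairings between $s$ vectors in $T^*$. Their zero set consists of the $s$-tuples with isotropic span. The tuples whose span has dimension $j\le\min(r,s)$ have codimension
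\[(2r-j)(s-j)+\frac{j(j-\eta)}2=\frac{s(s-\eta)}2+\frac{(s-j)(4r-3j-s+\eta)}2\ge\frac{s(s-\eta)}2,\]
using $s\le r+\eta$. So the pairings form a regular sequence, and (a) holds.

By the Cauchy formula, the graded map in (c) is
\[\bigoplus_{\ell(\lambda)\le s}\bS_\lambda\cR\otimes(\bS_\lambda T/\text{traces})\longrightarrow\bigoplus_{\ell(\lambda)\le s}\bS_\lambda\cR\otimes H^0\bigl(Y,\bS_\lambda(T/\cL)\bigr).\]
Here the traces are the tensors obtained by inserting the invariant element of $T\otimes T$. By Weyl's construction~\cite[Secs.~17.3 \& 19.5]{FH}, $\bS_\lambda T/\text{traces}$ is the irreducible $G$-module indexed by $\lambda$ if $\ell(\lambda)\le r$, and is zero otherwise. (For $\eta=-1$ this uses $\ell(\lambda)\le r-1$.) By the Borel--Weil--Bott theorem, the same is true of $H^0(Y,\bS_\lambda(T/\cL))$, and there is no higher cohomology. The map between the two is nonzero whenever $\ell(\lambda)\le r$, so it is an isomorphism. This proves (c).

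\medskip\noindent\emph{Step 2. The filtration by cells.}
For a vector bundle $\cF$ on $Y$, the Grothendieck--Cousin complex has terms
\[\Cous^c(\cF)=\bigoplus_{c(I)=c}H^c_{Y_I}(Y,\cF)\]
in cohomological degree $c$. Its terms are exact functors of $\cF$, its cohomology is $H^\bullet(Y,\cF)$, and it is a complex of $\fg$-modules if $\cF$ is homogeneous~\cite{Kem78}. These properties pass to direct limits of vector bundles. Let $\cD$ be the total complex of $\Cous^\bullet(\Lambda^\bullet(\cR\otimes\cL))\otimes\cW$. By Step~1, there are $\fg$-equivariant quasi-isomorphisms of complexes of right $\cW$-modules
\[\Lambda^\bullet\fk_\cR\otimes\cW\longrightarrow\cN\longrightarrow\Cous^\bullet(\cN_Y)\longleftarrow\cD.\]
Tensor these over $\cW$ with the bar resolution of $\cO_X\otimes F$, which is flat and equivariant. The two outer complexes are themselves bounded and flat, so we obtain a chain of $\fg$-equivariant quasi-isomorphisms
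\begin{equation}\label{replace}\Lambda^\bullet\fk_\cR\otimes F\simeq\cD\otimes_\cW F.\end{equation}
The right side is filtered by the Cousin degree. Its factors are the Koszul complexes
\[\cK_I=H^{c(I)}_{Y_I}\bigl(Y,\Lambda^\bullet(\cR\otimes\cL)\bigr)\otimes F,\]
with degrees lowered by $c(I)$. The open cell $I=\varnothing$ gives the final quotient.

\medskip\noindent\emph{Step 3. Coordinates near a cell.}
Fix $I$, and let $k=|I|$. Write $\fg=\fu^-\oplus\fl\oplus\fu$, where $\fp=\fl\oplus\fu$ is the stabilizer of $T_I$ and $\fl=\mathfrak{gl}(T_I)$. The algebra $\fu^-$ is abelian, and $y\mapsto e^yT_I$ identifies it with an open subset of $Y$. Write $y=\sum_\sigma y_\sigma x_\sigma$, where the $x_\sigma$ are the root vectors in $\fu^-$. Then $Y_I$ is defined by the vanishing of those $y_\sigma$ for which $\sigma$ is negative. These roots are
\begin{equation}\label{normal}\epsilon_i+\epsilon_j\ \ (i<j\text{ in }I),\qquad\epsilon_j-\epsilon_i\ \ (i<j,\ i\in\bar I,\ j\in I),\qquad2\epsilon_j\ \ (j\in I,\text{ if }\eta=1).\end{equation}
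Counting them gives $c(I)=\sum_{j\in I}\bigl(j-(1-\eta)/2\bigr)$, and so
\begin{equation}\label{degree}ks-c(I)=h(I).\end{equation}
The module $B=H^{c(I)}_{Y_I}(\fu^-,\cO)$ has as a basis the monomials in which $y_\sigma$ has a nonnegative exponent for $\sigma$ positive, and a negative exponent for $\sigma$ negative.

For $x\in\fg$, write $e^{-\operatorname{ad}y}x=x_-(y)+x_+(y)$, with $x_-(y)\in\fu^-$ and $x_+(y)\in\fp$. For any $\fp$-module $E$, the formula
\begin{equation}\label{action}x\longmapsto-\partial_{x_-(y)}+x_+(y)\end{equation}
makes $\Ind(E)=B\otimes E$ into a $\fg$-module. This is the usual action on a homogeneous bundle with fibre $E$, trivialized by $e^y$. Thus the terms of $\cK_I$ are $\Ind(\Lambda^j(\cR\otimes T_I))\otimes F$. In the differential, $v\otimes\tau\in\cR\otimes T_I$ acts on $F$ as $v\otimes e^y\tau$.

The operators $y_\sigma\otimes x_\sigma$ on $B\otimes F$ commute. Each is locally nilpotent, since $x_\sigma$ is locally nilpotent on $F$ if $\sigma$ is positive, and $y_\sigma$ is locally nilpotent on $B$ if $\sigma$ is negative. Hence $e^y$ is an automorphism of $B\otimes F$. Using a subscript to indicate the action on $F$, we have
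\[e^{-y}\bigl(-\partial_{x_-(y)}+x_F\bigr)e^y=-\partial_{x_-(y)}+x_+(y)_F,\qquad e^{-y}(v\otimes e^y\tau)\,e^y=v\otimes\tau.\]
The first equation uses the commutativity of $\fu^-$, and the second uses~\eqref{cov}. So $e^{-y}$ is an isomorphism of complexes of $\fg$-modules
\begin{equation}\label{gauge}\cK_I\cong\Ind\bigl(\Lambda^\bullet(\cR\otimes T_I)\otimes F\bigr),\end{equation}
where the Koszul differential on the right does not involve $y$.

\medskip\noindent\emph{Step 4. Homology at the fixed point.}
The complex $\Lambda^\bullet(\cR\otimes T_I)\otimes F$ is a tensor product of $r$ complexes $\Lambda^\bullet\cR\otimes\Sym U$. For $i\in\bar I$, the bundle $\cR$ acts by multiplication, and the homology is $\Sym\cQ$ in degree~$0$. For $i\in I$, it acts by $s$ independent partial derivatives. By the polynomial Poincar\'e lemma, the homology is then $\det\cR\otimes\Sym\cR^\perp$ in degree~$s$. The form identifies $\cR^\perp$ with $\cQ^*$. So the only homology of the whole complex is the $\fp$-module
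\[\cF_I=(\det\cR)^k\otimes(\Sym\cQ)^{\otimes(r-k)}\otimes(\Sym\cQ^*)^{\otimes k},\]
in degree $ks$. For an element of multidegree $(d_1,\ldots,d_r)$, the $i$th coordinate of the weight is $d_i+N/2$ if $i\in\bar I$, and $d_i+N/2-s$ if $i\in I$.

To identify the action of $\fl$, let $T_I'$ be the span of the basis vectors not in $T_I$. By~\eqref{weyl}, the operators in $U\otimes T_I$ and $\cR^\perp\otimes T_I'$ commute with the differential. On $\cF_I$ they induce all multiplications by linear forms and all partial derivatives, in each tensor factor. In each fibre, only scalars commute with all of these. Hence~\eqref{cov} determines the action of each element of $\fl$ up to a scalar, and determines that of each root vector exactly, by weight. So $\fl$ acts as in (H2), up to a character, and
\begin{equation}\label{decomp}\cF_I=\bigoplus_{\gamma,\delta}\cQ_{[\gamma;\delta]}\otimes(\det\cR)^k\otimes E_{\gamma,\delta}.\end{equation}
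Each $E_{\gamma,\delta}$ is a highest weight module with respect to $\fl\cap\fn$. Its highest weight vector has degrees $\gamma_1,\ldots,\gamma_{r-k}$ in the factors indexed by $\bar I$, and $\delta_1,\ldots,\delta_k$ in those indexed by $I$.

Let $\zeta\in\fl$ act as the identity on $T_I$. Then $\fu$ raises eigenvalues of $\zeta$ by~$2$. So these eigenvalues define a filtration of $\cF_I$ by $\fp$-submodules, whose associated graded module is~\eqref{decomp} with $\fu$ acting as zero. The induced filtration of $\Phi(\Ind\cF_I)$ is finite. Indeed, the linear function $\epsilon_i\mapsto-i$ is positive on positive roots. In each of $\Lambda^\bullet\fn^*$, $B$ and $\cF_I$, the weight spaces on which it exceeds a given bound have finite total rank. Therefore $\Phi(\Ind\cF_I)$ has finite rank.

\medskip\noindent\emph{Step 5. At most one summand contributes.}
Let $D=\Ind(E_{\gamma,\delta})$, with $\fu$ acting as zero on $E_{\gamma,\delta}$. We check the hypotheses of Lemma~\ref{weights}.

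By~\eqref{action}, $\mathcal U(\fg)$ acts through a homomorphism to the algebra of polynomial differential operators on $\fu^-$ with coefficients in $\mathcal U(\fl)$. The image of a central element commutes with the image of $\fu^-$, so its coefficients are constant. It commutes with the image of $\zeta$, so it contains no derivatives. It commutes with the image of $\fl$, so it is central in $\mathcal U(\fl)$. It therefore acts on $D$ by a scalar.

The coordinate $y_\sigma$ has weight $-\sigma$. So $B$ has a greatest weight, of multiplicity one, equal to the sum of the roots~\eqref{normal}. The $i$th coordinate of this sum is
\[-\#\{j\in I:j>i\}\quad\text{for }i\in\bar I,\qquad k+\eta+\#\{j\in\bar I:j<i\}\quad\text{for }i\in I.\]
Adding the highest weight of $E_{\gamma,\delta}$, we find that $D$ has a greatest weight $\nu$, of multiplicity one, with
\[\hat\nu_i=\begin{cases}\gamma_c-c-k,&\text{if $i$ is the $c$th element of $\bar I$},\\
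\delta_c-c+k-s+\eta,&\text{if $i$ is the $c$th element of $I$}.\end{cases}\]
The first expression is at least $-r$ because $c\le r-k$. The second is at least $-r$ because $c\le k$ and $s\le r+\eta$.

Lemma~\ref{weights} now applies. By~\eqref{gd}, we have $\nu=\omega$ exactly when $(\gamma,\delta)=(\gamma^I,\delta^I)$, and this pair occurs in~\eqref{decomp} exactly when $I$ is admissible. Since $\Ind$ is exact,~\eqref{gauge} and Step~4 show that $\Phi(\cK_I)$ is exact if $I$ is not admissible, and otherwise has $\cE_I$ as its only homology, in degree $ks$. Combining this with~\eqref{start},~\eqref{replace} and~\eqref{degree} gives the required filtration.

It remains to identify the map $\cC(\alpha)\to\cE_\varnothing$. Its source lies in nonnegative degrees and its target in degree~$0$, so it is determined by its effect on $H_0$. A vector $z\in M_\alpha\subset F$ is sent by~\eqref{replace} to the class of the constant function $1\otimes z$ on the open cell. For this cell $\fu^-\subseteq\fn$, so $e^{-y}$ fixes $1\otimes z$. Passing to $\cF_\varnothing$ then reduces $z$ modulo $\cR$. This is the augmentation.
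\end{proof}

\section{Applications}\label{applications}
We now specialize Theorem~\ref{thm2}, first to the shapes in the main theorems of~\cite{AB}, and then to the shapes of enumerative interest.

\subsection{The factorization theorems}
Let $\lambda=(\lambda_0,\ldots,\lambda_n)$ be a partition. Following~\cite{AB}, let $\lambda^0$, $\lambda^n$ and $\lambda^{0n}$ be obtained by deleting $\lambda_0$, $\lambda_n$ or both. In the table below, $+1$ and $-1$ are applied to every listed part, and a summand involving $\lambda-1$ is omitted if $\lambda_n=0$. In each row,~\eqref{range}, (A) and (B) hold, and $J$ has at most one element. Theorem~\ref{thm2}(iv) shows that $C(\alpha,\beta)$ resolves the stated module.
\[\renewcommand{\arraystretch}{1.15}\begin{array}{c|c|c|c|l|l}
\dim V&\kappa&\alpha&\beta&\text{module resolved}&\text{case of~\cite{AB}}\\\hline
2n&0&\lambda^0&\lambda^0&V_{[\lambda^0;\lambda^0]}&\text{Thm.~1, integer}\\
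2n&1&\lambda^0+1&\lambda^0&V_{[\lambda^0+1;\lambda^0]}&\text{Thm.~1, half-integer}\\
2n&1&\lambda^0&\lambda^n&V_{[\lambda^0;\lambda^n]}\oplus V_{[\lambda^{0n}+1;\lambda-1]}&\text{Thm.~2, integer}\\
2n&0&\lambda^n+1&\lambda^0&V_{[\lambda^n+1;\lambda^0]}\oplus V_{[\lambda^{0n}+1;\lambda]}&\text{Thm.~2, half-integer}\\
2n+1&1&\lambda^0&\lambda&V_{[\lambda^0;\lambda]}&\text{Thm.~3, 1st, integer}\\
2n+1&0&\lambda+1&\lambda^0&V_{[\lambda+1;\lambda^0]}\oplus V_{[\lambda^0+1;\lambda]}&\text{Thm.~3, 1st, half-integer}\\
2n+1&0&\lambda&\lambda^n&V_{[\lambda;\lambda^n]}\oplus V_{[\lambda^n+1;\lambda-1]}&\text{Thm.~3, 2nd, integer}\\
2n+1&1&\lambda^n+1&\lambda&V_{[\lambda^n+1;\lambda]}&\text{Thm.~3, 2nd, half-integer}
\end{array}\]
Taking Euler characteristics with~\eqref{chartable} gives the identities named in the last column, in the forms indexed by partitions which are described in~\cite[Sec.~3.2]{AB}. In comparing them, note that on our torus a Schur polynomial is unchanged by dualizing the module or twisting it by the determinant. In particular, the two summands in the sixth row, or in the seventh, have equal characters. This accounts for the factor~$2$ in those identities.

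\subsection{Rectangular shapes}
Let $\dim V=2n$, and let $(a^n)$ denote the partition with $n$ parts equal to $a$. Write $\mathrm{PP}$, $\mathrm{SPP}$ and $\mathrm{TCPP}$ for the numbers of unrestricted, symmetric and transpose complementary plane partitions in a box. For $\kappa=0$ and $\mu=(a^n)$, the evaluations collected in~\cite[Sec.~5.2]{AB} give
\[\dim V_{[\mu;\mu]}=\mathrm{PP}(2a,n,n),\qquad\dim M_\mu=\mathrm{SPP}(2a,n,n),\qquad\chi_\mu(1)=\mathrm{TCPP}(2a,n,n).\]
So Theorem~\ref{thm1} lifts the identity $\mathrm{PP}=\mathrm{SPP}\cdot\mathrm{TCPP}$ to an exact sequence.

Theorem~\ref{thm2} also yields a sharp statement about ideals in the homogeneous coordinate ring $A=\bigoplus_jA_j$ of the Grassmannian, where $A_j=\bS_{(j^n)}V$.

\begin{corollary}
Let $V$ be an orthogonal space of dimension $2n$, and let $a\ge2$. The ideal of $A$ generated by the traceless tensors in $A_a$ contains $A_j$ for every $j\ge2a-1$. Its component of degree $2a-2$ has codimension $\mathrm{PP}(2a-2,n-1,n+1)$ in $A_{2a-2}$.
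\end{corollary}
\begin{proof}
Take $\kappa=1$, $\alpha=(a^n)$ and $\beta=(b^n)$. Up to a determinant twist, $\pi$ is the multiplication map $M_\alpha\otimes A_b\to A_{a+b}$. If $b\ge a-1$, then (B) holds, and $\pi$ is surjective.

If $b=a-2$, then $J=\{1\}$, $d(\{1\})=-1$ and $V_{\{1\}}=V_{[(a^{n-1});((a-2)^{n+1})]}$. This module has dimension $\mathrm{PP}(2a-2,n-1,n+1)$. By Theorem~\ref{thm2}(iii), the cokernel of $\pi$ has at most this dimension. Since (A) holds, parts (i) and (ii) give $\dim H_0(C)=\dim A_{2a-2}-\dim V_{\{1\}}$. As $\pi$ factors through $H_0(C)$, the cokernel also has at least this dimension.
\end{proof}

\subsection{Double-staircase shapes}
By a result of Okada~\cite{Oka06}, the $\GL_{2p}$-module with highest weight $(p-1,p-1,\ldots,1,1,0,0)$ has dimension $3^{p(p-1)/2}\,\mathrm{ASM}(p)$, where $\mathrm{ASM}(p)$ is the number of $p\times p$ alternating sign matrices. Up to a determinant twist, Theorem~\ref{thm1} resolves this module for every $p$. For $p=2n$ take $\kappa=-1$ and $\mu=(n-1,n-1,\ldots,0,0)$, and for $p=2n+1$ take $\kappa=0$ and $\mu=(n,n,\ldots,1,1,0)$. With the evaluations in~\cite[Sec.~5.3]{AB}, counting dimensions in these two exact sequences gives the known identities
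\[\mathrm{ASM}(2n)=2\,\mathrm{R}(2n)\,\mathrm{VSASM}(2n+1),\qquad\mathrm{ASM}(2n+1)=\mathrm{R}(2n+2)\,\mathrm{VSASM}(2n+1).\]
Here $\mathrm{VSASM}$ counts vertically symmetric alternating sign matrices, and $\mathrm{R}$ counts the weighted rhombus tilings specified there. This explains why the dimensions factorize. It does not explain combinatorially why such dimensions count alternating sign matrices, which is a separate question raised in~\cite{AB}.

\end{document}
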